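# Monopoles on collapsing Seifert manifolds: exact solutions and a selection rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the solutions of the unperturbed Levi-Civita Seiberg–Witten equations on a closed 3-manifold that is collapsed far enough along a nowhere vanishing Killing field. For constant twisting, the moduli space is exactly a copy of the adiabatic one. This answers a question of Nicolaescu in every spin$^c$ structure. For variable twisting, only the critical points of an explicit potential on the vortex moduli space can be limits. There can also be irreducible monopoles that correspond to no irreducible adiabatic solution. We prove circle invariance with an explicit absolute constant.

## 1. Introduction

### 1.1 Setting

Let $(Y,g)$ be a closed connected oriented Riemannian 3-manifold with a unit Killing field $\xi$. Put $\eta=g(\xi,\cdot)$, $\omega=*\eta$ and $H=\ker\eta$, and write $g=g_H+\eta^2$. Define the *twisting* $\mu$ and the collapsed metrics $g_\epsilon$ by
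$$d\eta=4\mu\,\omega,\qquad g_\epsilon=g_H+\epsilon^2\eta^2 .$$
The function $\mu$ is $\xi$-invariant. Let $\kappa$ be the Gauss curvature of $g_H$ on the local orbit spaces. In the notation of [N1], $\delta=1/\epsilon$ and $\lambda=2\mu$.

A *monopole* is a solution for $g_\epsilon$ of
$$D_A\psi=0,\qquad \tfrac12\rho(F_{A^t})=(\psi\psi^*)_0 .$$
The conventions are those of [KM], and $D_A$ is the Levi-Civita Dirac operator. Reducible monopoles are flat connections and do not depend on $\epsilon$. Let $\mathcal M_\epsilon$ be the set of gauge classes of irreducible monopoles, over all spin$^c$ structures. The *deformation space* of a monopole is the kernel of the linearized equations modulo infinitesimal gauge transformations.

Clifford multiplication by $\xi$ splits $\psi$ as $(\psi_+,\psi_-)$. Let $\mathcal M^\pm_\epsilon\subset\mathcal M_\epsilon$ be the subset where $\|\psi_\pm\|>\|\psi_\mp\|$. Charge conjugation exchanges these two subsets.

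The equations are invariant under $(g,\psi)\mapsto(e^{2f}g,e^{-f}\psi)$. Dividing a metric by $|\xi|^2$ therefore reduces any nowhere vanishing Killing field to a unit one. In particular, our results cover every circle-invariant metric on a Seifert manifold.

### 1.2 Previous results

For constant $\mu$, Nicolaescu proved that monopoles subconverge in $L^2_1$, as $\epsilon\to0$, to solutions of the adiabatic equations (7) below [N1, Theorem 3.2]. He asked whether every adiabatic solution is such a limit, and what the limit says about the monopoles for small $\epsilon$ [N1, §3.3]. He proved that every adiabatic solution is a limit for circle bundles of large degree, in a range of spin$^c$ structures where the irreducible adiabatic solutions are isolated [N1, Theorem 4.1]. The product case was solved in [MST].

Mrowka, Ozsváth and Yu [MOY] solved a modified system on Seifert manifolds, in which the Levi-Civita connection is replaced by the adiabatic connection. Its irreducible solutions form Morse–Bott components $\mathrm{Sym}^d|\Sigma|$, where $\Sigma$ is the base. Later work such as [N2, E] also uses the adiabatic connection. So do Baraglia and Hekmati [BH], who show that there are no irreducible solutions over $\mathbb{RP}^2$.

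The Levi-Civita equations differ from the modified ones by a mass term of size $\epsilon$. Morse–Bott perturbation theory gives some monopoles near each irreducible component. It does not say which points survive, and it does not apply at degenerate reducibles. On $S^1\times\Sigma$, Lin [L] showed that a small constant mass creates no irreducible solutions in the torsion spin$^c$ structure. To my knowledge, the Levi-Civita moduli space had not been determined in general, even for circle bundles with constant twisting.

### 1.3 New results

In Theorems 1–4 the flow of $\xi$ is periodic. After rescaling $\xi$, $\eta$ and $\epsilon$, its least period is $2\pi$. Let $\Sigma=Y/S^1$ be the base orbifold and $K$ its canonical bundle. Integrals and norms of invariant objects are taken over $\Sigma$. Put
$$I=\int_\Sigma\mu .$$
This is $-\pi/2$ times the Euler number of the fibration.

For an orbifold line bundle $E\to\Sigma$, let $d_E\in\mathbb Z$ be the degree of its desingularization. For a unitary connection $B$ on $E$, put
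$$f_B=i*F_B+\tfrac12\kappa,\qquad t_E=-2\int_\Sigma f_B=2\pi(\deg K-2\deg E).$$
Call $E$ *admissible* if $d_E\ge0$ and $t_E\ge0$. There are finitely many admissible bundles. For each one, let $M_E$ be the space of gauge classes of pairs $p=(B,\alpha)$ with
$$\bar\partial_B\alpha=0,\qquad f_B+\tfrac12t_E|\alpha|^2=0,\qquad\|\alpha\|=1 .\tag{1}$$
It is a closed manifold homeomorphic to $\mathrm{Sym}^{d_E}|\Sigma|$ (see §§4–5). The irreducible adiabatic solutions are the pairs $(B,\sqrt{t_E}\,\alpha)$ with $t_E>0$, and their conjugates. Define the potential
$$W_E:M_E\to\mathbb R,\qquad W_E(B,\alpha)=\int_\Sigma\mu\,|\alpha|^2 .$$

**Theorem 1 (symmetry).** *Let $\ell=2\pi\epsilon$ be the length of a regular fibre. Put $R^2=\max_Y(\kappa_-+4\epsilon^2\mu^2)$, where $\kappa_-=\max(-\kappa,0)$. If $\ell R\le\frac12$, then every irreducible monopole is invariant under a unique lift of the circle action to the spinor bundle. Every element of its deformation space has an invariant representative.*

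The hypothesis holds whenever $|\sec(g_\epsilon)|\le1$ and $\ell\le\frac12$. It involves neither the topology nor the diameter.

**Theorem 2 (the moduli space).** *There is $\epsilon_0>0$ with the following property. For each admissible $E$ there are vector fields $X_\epsilon$ and functions $t_\epsilon$ on $M_E$, smooth in $(\epsilon,p)$, such that for $0<\epsilon<\epsilon_0$:*

*(a) $\mathcal M_\epsilon=\mathcal M_\epsilon^+\sqcup\mathcal M_\epsilon^-$, and there is a bijection*
$$\mathcal M^+_\epsilon\ \cong\ \bigsqcup_E\{p\in M_E:\ X_\epsilon(p)=0,\ t_\epsilon(p)>0\}.$$

*(b) The monopole corresponding to $p=(B,\alpha)$ has deformation space $\ker\nabla X_\epsilon(p)$. In every $C^k$ norm of $g$,*
$$A=B+O(\epsilon^2),\qquad\psi=\sqrt{t_\epsilon(p)}\,\big(\alpha+O(\epsilon^2),\ O(\epsilon)\big).$$

*(c) In every $C^k(M_E)$, $X_\epsilon=\operatorname{grad}W_E+O(\epsilon^2)$ and $t_\epsilon=t_E+O(\epsilon^2)$. If $t_E=0$, then*
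$$t_\epsilon=-8I\epsilon^2\big(W_E+O(\epsilon^2)\big).$$

The gradient refers to the metric on $M_E$ defined in §5.

**Theorem 3 (constant twisting).** *Suppose $\mu$ is constant and $\epsilon$ is small. Then $\mathcal M_\epsilon^+\cong\bigsqcup_{t_E>0}M_E$, and each deformation space is the tangent space to $M_E$. These monopoles are exactly the pairs $A=B-i\epsilon^2\mu\eta$, $\psi=(\psi_+,0)$, where $(B,\psi_+)$ is pulled back from $\Sigma$, $\psi_+\not\equiv0$, and*
$$\bar\partial_B\psi_+=0,\qquad f_B+\tfrac12|\psi_+|^2+4\epsilon^2\mu^2=0 .$$
*In particular, every adiabatic solution is a $C^\infty$ limit of monopoles.*

Call $\eta$ *generic* if every $W_E$ is Morse and, when $I\ne0$ and $t_E=0$, zero is not a critical value of $W_E$.

**Theorem 4 (variable twisting).**

*(a) Every limit of pairs $(A,\psi/\|\psi\|)$ from $\mathcal M^+_\epsilon$, as $\epsilon\to0$, is a critical point of some $W_E$.*

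*(b) For a fixed circle action and a fixed metric on $\Sigma$, the generic connection forms $\eta$ are open and dense.*

*(c) For generic $\eta$ and small $\epsilon$, the set $\mathcal M^+_\epsilon$ is finite and all deformation spaces vanish. It is in bijection with*
$$\bigsqcup_{t_E>0}\operatorname{Crit}W_E\ \sqcup\ \bigsqcup_{t_E=0}\{p\in\operatorname{Crit}W_E:\ I\,W_E(p)<0\}.$$
*Monopoles of the second kind satisfy $\|\psi\|^2=-8IW_E(p)\epsilon^2+O(\epsilon^4)$.*

Monopoles of the second kind do occur, already on nilmanifolds (§6).

**Theorem 5 (remaining cases).**

*(a) If the flow of $\xi$ is not periodic, there are no irreducible adiabatic solutions, and $\mathcal M_\epsilon=\emptyset$ for small $\epsilon$.*

*(b) Let $\iota$ be a free orientation-preserving isometric involution with $\iota_*\xi=-\xi$. Then $Y/\iota$ has no irreducible monopoles for small $\epsilon$. This covers oriented Seifert manifolds with non-orientable base.*

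Theorems 3 and 5(a) answer Nicolaescu's question affirmatively in his whole setting. Theorem 4 shows that for generic twisting the answer is negative whenever an irreducible adiabatic component has positive dimension. Only the threshold in Theorem 1 is explicit. The others come from compactness.

## 2. The equations

Use local oriented $g_\epsilon$-orthonormal frames $e_0=\xi/\epsilon,e_1,e_2$ with $[\xi,e_j]=0$. They act on the spinor bundle $S=S^+\oplus S^-$ by
$$\rho_0=\begin{pmatrix}i&0\\0&-i\end{pmatrix},\qquad\rho_1=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad\rho_2=\begin{pmatrix}0&i\\i&0\end{pmatrix}.$$
This identifies the spinor bundles for all $\epsilon$. We have $S^-=S^+\otimes K^{-1}$, where $K^{-1}=\Lambda^{0,1}H^*\cong H$.

The adiabatic connection on $\mathbb R\xi\oplus H$ is the sum of the trivial connection and the pulled-back Levi-Civita connection of the local orbit spaces. Together with $A^t$, it determines a connection $\nabla$ on $S$ that preserves the splitting. We identify $A$ with $\nabla|_{S^+}$.

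The Koszul formula gives $\nabla^{LC}_1e_0=\nabla^{LC}_0e_1=2\epsilon\mu e_2$ and $\nabla^{LC}_2e_0=-2\epsilon\mu e_1$. Hence, on spinors,
$$\nabla_0^{LC}=\nabla_0-\epsilon\mu\rho_0,\qquad\nabla^{LC}_j=\nabla_j+\epsilon\mu\rho_j\quad(j=1,2).\tag{2}$$
By O'Neill's formulas, planes containing $\xi$ have curvature $4\epsilon^2\mu^2$, and $H$ has curvature $\kappa-12\epsilon^2\mu^2$. Thus $R^2\le\max|\sec|$ and $|\epsilon\mu|\le R/2$. The scalar curvature is $s=2\kappa-8\epsilon^2\mu^2\ge-2R^2$.

Put $P=\nabla_1+i\nabla_2=\sqrt2\,\bar\partial$, so that $P^*=-\nabla_1+i\nabla_2$. By (2),
$$D_A=Z+T-\epsilon\mu,\qquad Z=\rho_0\nabla_0,\qquad T=\begin{pmatrix}0&P^*\\P&0\end{pmatrix}.$$
Let $F=\frac i2F_{A^t}$, a real closed 2-form. The monopole equations are
$$\begin{aligned}i\nabla_0\psi_++P^*\psi_-&=\epsilon\mu\psi_+,&\qquad F_{12}&=\tfrac12(|\psi_-|^2-|\psi_+|^2),\\ P\psi_+-i\nabla_0\psi_-&=\epsilon\mu\psi_-,&\qquad F(\xi,e_1+ie_2)&=-\epsilon\,\bar\psi_+\psi_- .\end{aligned}\tag{3}$$

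We will use the product rule
$$P^*(\bar\alpha\beta)=\bar\alpha\,P^*\beta-\overline{P\alpha}\,\beta .\tag{4}$$
Our Laplacian is $\Delta=d^*d$, which equals $P^*P$ on invariant functions. At a monopole, the Weitzenböck formula reads
$$D_A^2=(\nabla^{LC})^*\nabla^{LC}+\tfrac s4+(\psi\psi^*)_0 .\tag{5}$$
It gives
$$\tfrac12\Delta|\psi|^2\le-|\nabla^{LC}\psi|^2+\tfrac12R^2|\psi|^2-\tfrac12|\psi|^4 .\tag{6}$$
Evaluating at a maximum shows that $|\psi|\le R$.

The *adiabatic equations* of [N1] are
$$\nabla_\xi\psi=0,\qquad T\psi=0,\qquad F=\tfrac12(|\psi_-|^2-|\psi_+|^2)\,\omega,\qquad\|\psi_+\|\,\|\psi_-\|=0 .\tag{7}$$
In the periodic case, an irreducible solution of (7) has trivial holonomy around the regular fibres. It therefore descends to $\Sigma$ [MOY, Proposition 5.1.3], which gives the description in §1.3.

## 3. Proof of Theorem 1

Let $(A,\psi)$ be an irreducible monopole, so that $R>0$. Write $\Pi$ for averaging over the circle action.

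**Step 1: the fibre holonomy is never $-1$.** Parallel transport of $\nabla$ along the flow for time $2\pi$ is a scalar $e^{i\ell u}$. Here $u:\Sigma\to\mathbb R/\epsilon^{-1}\mathbb Z$ is smooth. Let $|u|$ denote the distance to $0$, and put
$$n=\Pi|\psi|^2,\qquad q=(\Pi|\nabla_0\psi|^2)^{1/2}.$$
Along an orbit parametrized by $\mathbb R/2\pi\mathbb Z$, the operator $i\nabla_0$ has spectrum $u+\epsilon^{-1}\mathbb Z$. Therefore $q\ge|u|\sqrt n$.

The variation formula for holonomy is $\epsilon\,du=-\Pi(\iota_\xi F)$. By (3), it says $Pu=\Pi(\bar\psi_+\psi_-)$. Applying (4) and the Dirac equation, we obtain
$$|du|\le\tfrac12n,\qquad|\Delta u|\le q\sqrt n+\tfrac12Rn .$$

Let $\Omega=\{|u|>\frac52R\}$. On $\Omega$ we have $q\ge\frac52R\sqrt n$. Averaging (6) and using (2) gives, on $\Omega$,
$$\tfrac12\Delta n\le-\big(q-\tfrac12R\sqrt n\big)^2+\tfrac12R^2n-\tfrac12n^2 .$$
Consider the smooth function
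$$Q=\frac{1-\cos\ell u}{\ell}+\frac n{2R}.$$
The Laplacian of its first term is at most $|\Delta u|+\ell|du|^2$. Hence, on $\Omega$,
$$\Delta Q\le\frac1R\Big(-q^2+2Rq\sqrt n+\tfrac34R^2n\Big)+\Big(\frac\ell4-\frac1{2R}\Big)n^2\le-\tfrac12Rn .$$

Since $n\not\equiv0$, integration shows that $\Omega\ne\Sigma$. By the maximum principle, $Q$ attains its maximum on $\Sigma\setminus\Omega$. So at every point
$$1-\cos\ell u\le\ell\max Q\le\tfrac12\big(\tfrac52\ell R\big)^2+\tfrac12\ell R\le\tfrac{33}{32}<2 .$$

Thus $u$ lifts to a smooth real function with $|\epsilon u|<\frac12$. The operator $L=\nabla_\xi+i\epsilon u$ generates a $2\pi$-periodic lift of the action to $S$. This lift preserves the Hermitian metric and $\rho$, so it preserves the equations.

**Step 2: a linear vanishing statement.** Suppose $(ia,\chi)$ solves the linearized equations at $(A,\psi)$, with $a(\xi)=0$, $\Pi a=0$ and $\Pi\chi=0$. We claim that $a=0$ and $\chi=0$. In this step, norms are $L^2$ norms on $Y$.

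Linearizing the equation for $\iota_\xi F$ in (3) gives
$$|\mathcal L_\xi a|=|\iota_\xi da|\le\epsilon R|\chi| .$$
Wirtinger's inequality then gives $\|a\|\le\epsilon R\|\chi\|$. Since $D_A\chi=-i\rho(a)\psi$, we get $\|D_A\chi\|\le\epsilon R^2\|\chi\|$. By (5),
$$\|\nabla^{LC}\chi\|^2\le(\epsilon^2R^4+R^2)\|\chi\|^2\le2R^2\|\chi\|^2 .$$
By (2), it follows that $\|\nabla_0\chi\|\le2R\|\chi\|$.

On the other hand, $\Pi\chi=0$ and $|\epsilon u|<\frac12$ imply
$$\|\nabla_0\chi\|=\epsilon^{-1}\|(L-i\epsilon u)\chi\|\ge\frac{\|\chi\|}{2\epsilon}\ge2\pi R\|\chi\| .$$
So $\chi=0$, and then $a=0$.

**Step 3: conclusion.** The derivative $(ia,\chi)$ of $(A,\psi)$ along the lifted action solves the linearized equations and has average zero. The operator $\nabla_\xi=L-i\epsilon u$ commutes with the action, so $a(\xi)=0$. By Step 2, $(A,\psi)$ is invariant. Two lifts that fix $(A,\psi)$ differ by automorphisms of $(A,\psi)$, and these are trivial by irreducibility.

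Now let $(ia,\chi)$ be any solution of the linearized equations. Solve $\xi h=a(\xi)-\Pi a(\xi)$ and add the infinitesimal gauge transformation $(-i\,dh,ih\psi)$. This makes $a(\xi)$ invariant. Step 2, applied to $(a-\Pi a,\chi-\Pi\chi)$, shows that the solution is now invariant. ∎

## 4. The equations on the base

From now until §7, the flow is periodic and $\epsilon$ is small enough for Theorem 1.

The connection $B=A+i\epsilon u\eta$ descends to the orbifold bundle $E=S^+/S^1$. We have $i\nabla_0\psi=u\psi$ and $F=f_B\omega+\epsilon\,d(u\eta)$. So (3) becomes
$$\begin{aligned}P_B^*\psi_-+(u-\epsilon\mu)\psi_+&=0,&\qquad f_B+4\epsilon\mu u+\tfrac12(|\psi_+|^2-|\psi_-|^2)&=0,\\ P_B\psi_+-(u+\epsilon\mu)\psi_-&=0,&\qquad Pu-\bar\psi_+\psi_-&=0 .\end{aligned}\tag{8}$$
Conversely, every solution of (8) defines a monopole. Because the lift is unique, $\mathcal M_\epsilon$ is exactly the set of isomorphism classes of solutions $(E,B,u,\psi)$ of (8) with $\psi\not\equiv0$.

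The deformation spaces also agree. This follows from Theorem 1 and the fact that $(-i\,dh,ih\psi)$ is invariant only when $h$ is.

By (4) and (8),
$$\Delta u+(u-\epsilon\mu)|\psi_+|^2+(u+\epsilon\mu)|\psi_-|^2=0 .$$
Put $v=(\pm u-\epsilon\max|\mu|)_+$, multiply by $\pm v$, and integrate. This gives $\|dv\|^2+\int v^2|\psi|^2\le0$. Hence
$$|u|\le\epsilon\max|\mu| .\tag{9}$$

Assume $\|\psi_+\|\ge\|\psi_-\|$, which can be arranged by conjugation. We normalize the spinor as in the blow-up of [KM], and we also rescale the nonconstant part of $u$:
$$t=\|\psi_+\|^2,\qquad\psi=\sqrt t\,(\alpha,\beta),\qquad u=c+tw,\qquad c\text{ constant},\quad\int w=0 .$$
For $x=(B,\alpha,t,\beta,w,c)$, the equations (8) become $\mathcal F_\epsilon(x)=0$ and $\mathcal G_\epsilon(x)=0$, where
$$\begin{aligned}\mathcal F_\epsilon&=\Big(\bar\alpha\beta-Pw,\ \ P_B^*\beta+(u-\epsilon\mu)\alpha\Big),\\ \mathcal G_\epsilon&=\Big(P_B\alpha-(\bar u+\epsilon\mu)\beta,\ \ f_B+4\epsilon\mu\operatorname{Re}u+\tfrac t2(|\alpha|^2-|\beta|^2),\ \ \tfrac12(\|\alpha\|^2-1)\Big).\end{aligned}$$
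These expressions make sense for all real $t$ and $\epsilon$, and for complex $w$ and $c$. For $p=(B,\alpha)\in M_E$, the point $x_0(p)=(B,\alpha,t_E,0,0,0)$ solves both equations at $\epsilon=0$.

**Lemma 6.** *Let $\epsilon_j\to0$, and let $x_j$ come from irreducible monopoles for $g_{\epsilon_j}$ with $\|\psi_+\|\ge\|\psi_-\|$. Along a subsequence, $E$ is constant and admissible, and $x_j\to x_0(p)$ in $C^\infty$ modulo gauge for some $p\in M_E$.*

*Proof.* By (8), (9) and $|\psi|\le R$, the functions $f_{B_j}$ are uniformly bounded. So $\deg E_j$ is bounded, and we may take $E_j=E$.

Put $B_j$ in Coulomb gauge relative to a fixed connection, with bounded harmonic part. Then $B_j$ is bounded in $L^r_1$ for every $r<\infty$. The pairs $(\alpha_j,\beta_j)$ are bounded in $L^2$ and solve Dirac equations with bounded coefficients. They are therefore bounded in every $L^r_1$.

The equation $Pw_j=\bar\alpha_j\beta_j$, the curvature equation and the Dirac equations now give bounds in all Sobolev norms by induction. By (9), $u_j\to0$ and $c_j\to0$. A subsequence converges smoothly, and its limit satisfies
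$$P_B\alpha=0,\qquad P_B^*\beta=0,\qquad Pw=\bar\alpha\beta,\qquad\|\alpha\|=1 .$$
By (4), $\Delta w=0$. So $w=0$ and $\bar\alpha\beta=0$. The zeros of $\alpha$ are isolated, so $\beta=0$. Integrating the curvature equation gives $t_E=t\ge0$. Finally, $d_E\ge0$ because $\alpha$ is a nonzero holomorphic section. ∎

Since $\beta_j\to0$, equality $\|\psi_+\|=\|\psi_-\|$ cannot occur for small $\epsilon$. Thus $\mathcal M_\epsilon=\mathcal M^+_\epsilon\sqcup\mathcal M^-_\epsilon$.

The same estimates show that $M_E$ is compact. Its identification with $\mathrm{Sym}^{d_E}|\Sigma|$ by the divisor of $\alpha$ is the standard vortex correspondence (see [MOY, §5] for orbifolds). Indeed, applying a complex gauge transformation $e^h$, with $h$ real, to a holomorphic pair turns (1) into
$$\Delta h+\tfrac12t_E|\alpha|^2e^{2h}=-f_B,\qquad\|e^h\alpha\|=1 .$$
For $t_E>0$ the right side has positive integral, and there is a unique solution by Kazdan–Warner [KW]. For $t_E=0$ this is a solvable Poisson equation, and the normalization fixes the constant.

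## 5. Proof of Theorem 2

### 5.1 Linear theory

Fix $p=(B_p,\alpha_p)\in M_E$. From here on $w$ and $c$ are complex, with $\int w=0$. Define
$$J(w,c)=\Delta w+|\alpha_p|^2(c+t_Ew).$$
This operator has index zero. We check that it is injective. Suppose $J(w,c)=0$.

- If $t_E>0$, then $v=c+t_Ew$ satisfies $\Delta v+t_E|\alpha_p|^2v=0$. So $v=0$, and hence $c=0$ and $w=0$.
- If $t_E=0$, integration gives $c=0$, and then $w=0$.

Thus $J$ and its adjoint $J^*$ are isomorphisms.

Next define
$$\Lambda(\beta,w,c)=\big(\bar\alpha_p\beta-Pw,\ \ P_{B_p}^*\beta+(c+t_Ew)\alpha_p\big)\ \in\ \Gamma(K^{-1})\oplus\Gamma(E).$$
If $\Lambda(\beta,w,c)=0$, then (4) gives $J(w,c)=0$. So $w=0$, $c=0$ and $\beta=0$. Thus $\Lambda$ is injective.

The operator $\Lambda$ is a compact perturbation of $(-P)\oplus P^*_{B_p}$, acting on $(w+c,\beta)$. Orbifold Riemann–Roch states that $\operatorname{ind}\bar\partial_E-\operatorname{ind}\bar\partial=d_E$ [MOY, Theorem 2.0.15]. So $\Lambda$ has complex index $-d_E$. Its adjoint is
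$$\Lambda^*(z,\gamma)=\Big(P_{B_p}\gamma+z\alpha_p,\ \ [t_E\bar\alpha_p\gamma-P^*z]_0,\ \ \int\bar\alpha_p\gamma\Big),$$
where $[\cdot]_0$ denotes the mean-zero part. Therefore $\Lambda^*$ is onto. Its kernel $V_p=(\operatorname{im}\Lambda)^\perp$ has complex dimension $d_E$.

Parametrize pairs $(B,\alpha)$ by $P_B=P_{B_p}+z$ and $\alpha=\alpha_p+\gamma$. If $B=B_p+ia$, then $z=i(a_1+ia_2)$ and $P^*z=*da+i\,d^*a$. So $f_B=f_{B_p}-\operatorname{Re}P^*z$.

We impose the gauge condition
$$\operatorname{Im}[t_E\bar\alpha_p\gamma-P^*z]_0=0,\qquad\operatorname{Im}\int\bar\alpha_p\gamma=0 .\tag{10}$$
On an infinitesimal gauge transformation $(z,\gamma)=(-iPh,ih\alpha_p)$, with $h$ real, the two left sides together equal $J^*h$. So (10) defines a slice.

At $\epsilon=0$ and $x=x_0(p)$, the linearization decouples:
$$\begin{aligned}d\mathcal F_0&=\Lambda(\dot\beta,\dot w,\dot c),\\ d\mathcal G_0&=\Big(P_{B_p}\gamma+z\alpha_p,\ \ \operatorname{Re}(t_E\bar\alpha_p\gamma-P^*z)+\tfrac12\dot t\,|\alpha_p|^2,\ \ \operatorname{Re}\int\bar\alpha_p\gamma\Big).\end{aligned}$$
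In $d\mathcal G_0$, the integral of the second entry minus $t_E$ times the third equals $\dot t/2$. So prescribing $d\mathcal G_0$ on the slice is the same as prescribing $\dot t$ and $\Lambda^*(z,\gamma)$, subject to (10).

It follows that $d\mathcal G_0$, as an operator in $(z,\gamma,\dot t)$ on the slice, is onto with kernel $V_p$. In particular, $M_E$ is a smooth manifold with $T_pM_E=V_p$, also when $t_E=0$. We give $M_E$ the metric induced by the real $L^2$ product on $V_p$.

### 5.2 Reduction to $M_E$

Fix $k\ge2$. The gauge classes of $L^2_k$ configurations $x$ with $\alpha\not\equiv0$ form a Hilbert manifold, which contains $x_0(M_E)$ as a compact submanifold.

Let $N_p$ be the space of variations $y=(z,\gamma,\dot t,\beta,w,c)$ that satisfy (10) and $(z,\gamma)\perp V_p$. All these constructions are gauge equivariant. So the spaces $N_p$ form a normal bundle, and $(p,y)\mapsto x_0(p)+y$ parametrizes a tubular neighbourhood of $x_0(M_E)$.

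Consider the system
$$\mathcal G_\epsilon(x_0(p)+y)=0,\qquad\mathcal F_\epsilon(x_0(p)+y)=\sigma,\qquad(y,\sigma)\in N_p\oplus V_p .\tag{11}$$
By §5.1, its linearization in $(y,\sigma)$ at $\epsilon=0$, $(y,\sigma)=0$ is an isomorphism onto the $L^2_{k-1}$ target. The implicit function theorem and the compactness of $M_E$ give a unique small solution for each $p$ and each small $|\epsilon|$. Denote it by $x_\epsilon(p)$, $\sigma_\epsilon(p)$.

This solution depends smoothly on $(\epsilon,p)$, and it is smooth on $\Sigma$ by elliptic regularity. By uniqueness, its germ at $\epsilon=0$ does not depend on $k$.

The system (11) is preserved by changing the signs of $\epsilon,\beta,w,c,\sigma$ simultaneously. Hence $B,\alpha,t$ are even in $\epsilon$, while $\beta,w,c,\sigma$ are odd. Let $t_\epsilon(p)$ be the $t$-component of $x_\epsilon(p)$, and put
$$X_\epsilon=-2\sigma_\epsilon/\epsilon .$$
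This vector field extends smoothly over $\epsilon=0$ and is even in $\epsilon$.

Suppose $\sigma_\epsilon(p)=0$. Then (4) gives
$$\Delta w+(|\alpha|^2+|\beta|^2)(c+tw)=\epsilon\mu(|\alpha|^2-|\beta|^2).\tag{12}$$
The operator acting on $(w,c)$ on the left has real coefficients. It is invertible, because it is close to $J$. The right side is real, so $w$ and $c$ are real. Linearizing (12) shows in the same way that $\dot w$ and $\dot c$ are real for every element of the kernel of $d(\mathcal F_\epsilon,\mathcal G_\epsilon)$ at $x_\epsilon(p)$.

Consequently, each zero $p$ of $X_\epsilon$ with $t_\epsilon(p)>0$ gives a solution of (8), and so an element of $\mathcal M_\epsilon^+$. Distinct pairs $(E,p)$ give distinct elements, by §4 and the tubular neighbourhood coordinates. By Lemma 6, every element of $\mathcal M^+_\epsilon$ lies in the neighbourhood where (11) has a unique solution, once $\epsilon$ is small. So every element arises in this way. This proves (a).

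For $t>0$, the change of variables in §4 is a diffeomorphism. The deformation space is therefore the kernel of $d(\mathcal F_\epsilon,\mathcal G_\epsilon)$ modulo gauge. Linearizing (11) identifies this kernel with $\ker\nabla\sigma_\epsilon(p)=\ker\nabla X_\epsilon(p)$. The estimates in (b) follow from parity and $A=B-i\epsilon u\eta$.

### 5.3 The leading terms

Differentiate the second equation of (11) at $\epsilon=0$:
$$\Lambda(\dot\beta,\dot w,\dot c)-(0,\mu\alpha_p)=\dot\sigma .\tag{13}$$
Pairing with $(z,\gamma)\in V_p=(\operatorname{im}\Lambda)^\perp$ gives
$$\operatorname{Re}\langle\dot\sigma,(z,\gamma)\rangle=-\operatorname{Re}\int\mu\,\bar\alpha_p\gamma=-\tfrac12\,dW_E(z,\gamma).$$
So $X_0=\operatorname{grad}W_E$. Parity now gives the first two assertions of (c).

Let $t_E=0$, and pair the second component of (13) with $\alpha_p$. The term $P^*\dot\beta$ drops out because $P\alpha_p=0$. The right side drops out because $\dot\sigma\in V_p$. This leaves $\dot c=W_E(p)$, so
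$$c=\epsilon W_E(p)+O(\epsilon^3).$$
Integrating the second component of $\mathcal G_\epsilon=0$ gives
$$t_\epsilon\Big(1-\|\beta\|^2+8\epsilon\int\mu\operatorname{Re}w\Big)=-8\epsilon I\operatorname{Re}c .$$
The bracket is $1+O(\epsilon^2)$. This proves the last assertion of (c), including that $t_\epsilon\equiv0$ when $I=0$. ∎

## 6. Proofs of Theorems 3 and 4

**Proof of Theorem 3.** Set $\beta=0$, $w=0$ and $c=\epsilon\mu$. This is allowed because $\mu$ is constant. Then $\mathcal F_\epsilon$ vanishes identically, and $\mathcal G_\epsilon=0$ becomes
$$P_B\alpha=0,\qquad f_B+4\epsilon^2\mu^2+\tfrac t2|\alpha|^2=0,\qquad\|\alpha\|=1 .$$
By §5.1 and the implicit function theorem, for every $p$ this system has a small solution $(z,\gamma,t-t_E)$ satisfying (10) and $(z,\gamma)\perp V_p$.

By uniqueness in (11), this solution is $x_\epsilon(p)$, and $\sigma_\epsilon(p)=0$. Thus
$$X_\epsilon\equiv0,\qquad t_\epsilon\equiv t_E-8\epsilon^2\mu^2\operatorname{Area}(\Sigma).$$
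For small $\epsilon$, we have $t_\epsilon>0$ exactly when $t_E>0$. Theorem 2 gives the stated description of $\mathcal M_\epsilon^+$ and its deformation spaces. Conversely, every pair listed in Theorem 3 solves (8) with $u=\epsilon\mu$.

Each irreducible adiabatic solution is the limit of the monopoles $x_\epsilon(p)$ for some $p$, or of their conjugates. Each reducible adiabatic solution is a monopole for all $\epsilon$. ∎

**Proof of Theorem 4.** Part (a) follows from Theorem 2, since $X_\epsilon\to\operatorname{grad}W_E$.

If $W_E$ is Morse, then $X_\epsilon$ has exactly one zero within $O(\epsilon^2)$ of each critical point, and no other zeros. These zeros are nondegenerate. The sign and size of $t_\epsilon$ at them are given by Theorem 2(c). This proves (c).

For (b), note that $M_E$ does not depend on $\eta$. Adding a 1-form from $\Sigma$ to $\eta$ adds to $\mu$ an arbitrary function of mean zero. For a real function $\nu$, write $W^\nu(p)=\int\nu|\alpha_p|^2$.

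We claim that every nonzero $(z,\gamma)\in V_p$ has $\operatorname{Re}(\bar\alpha_p\gamma)\not\equiv0$. Suppose that $\operatorname{Re}(\bar\alpha_p\gamma)\equiv0$. Away from the zeros of $\alpha_p$, the function $h=\gamma/\alpha_p$ is then imaginary and satisfies $Ph=-z$.

In an orbifold chart about a zero, choose a smooth $h_0$ with $Ph_0=-z$. The function $h-h_0$ is holomorphic on a punctured disc and has bounded real part. Its singularity is therefore removable, and $h$ is smooth. So $(z,\gamma)=(-Ph,h\alpha_p)$ is an infinitesimal gauge transformation. It satisfies (10), so it vanishes. This proves the claim.

Constants $\nu$ give constant functions $W^\nu$. By the claim and compactness, there are mean-zero functions $\nu_1,\dots,\nu_m$ such that the differentials $dW^{\nu_i}$ span every cotangent space of every $M_E$. By Sard's theorem, all the functions $W_E+\sum a_iW^{\nu_i}$ are Morse for almost every $a\in\mathbb R^m$.

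If $I\neq0$, put $\bar\mu=I/\operatorname{Area}(\Sigma)$. Replacing $\mu$ by $\bar\mu+r(\mu-\bar\mu)$ replaces $W_E$ by $\bar\mu+r(W_E-\bar\mu)$. For $r\ne1$ close to $1$, zero is then not a critical value. This proves density. Openness follows from the compactness of the spaces $M_E$. ∎

**Example (monopoles of the second kind).** Let $Y$ be a circle bundle of nonzero degree over a smooth surface of positive genus. Take $\deg E=\frac12\deg K$, so that $t_E=0$.

Suppose $|\alpha_p|$ is nonconstant for some $p\in M_E$. Choose $\eta$ so that
$$\mu=\bar\mu\Big(1-C\big(|\alpha_p|^2-\operatorname{Area}(\Sigma)^{-1}\big)\Big).$$
Since $\int|\alpha_p|^4>\operatorname{Area}(\Sigma)^{-1}$, we have $IW_E(p)<0$ for large $C$.

- In genus at least two, $\alpha_p$ has zeros, so this applies to every metric on $\Sigma$. After a small generic perturbation of $\eta$, a minimum of $IW_E$ gives a monopole of the second kind.
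- In genus one, $E$ is the only admissible bundle, $M_E$ is a point, and $\Delta\log|\alpha_p|=-\kappa/2$. Over a non-flat torus, the choice above gives **exactly two irreducible monopoles for every small $\epsilon$**. The adiabatic equations on this manifold have no irreducible solution in any spin$^c$ structure.
- Over a flat torus, $W_E=\bar\mu$ for every $\eta$. So there are no irreducible monopoles for small $\epsilon$, as anticipated in [N1, §3.3].

## 7. Proof of Theorem 5

**(a)** In this section, norms use the measure $\eta\wedge\omega$ on $Y$. Suppose that $(A_j,\psi_j)\in\mathcal M_{\epsilon_j}$ with $\epsilon_j\to0$. Put $t_j=\|\psi_j\|^2$ and $\phi_j=(\alpha_j,\beta_j)=\psi_j/\|\psi_j\|$.

*Step 1: a limit.* By (3) and $|\psi|\le R$, the forms $F_j$ are bounded and $\iota_\xi F_j\to0$. Along a subsequence, the spin$^c$ structure is fixed and $t_j\to t$. In Coulomb gauge, we may also assume that $A_j\to A$ uniformly and weakly in every $L^r_1$.

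We use the anticommutator argument of [N1, MOY]. The diagonal entries of $ZT+TZ$ vanish. By (3), its lower left entry is $-i[\nabla_0,P]=\bar\psi_+\psi_-$. Taking norms in $(Z+T)\psi=\epsilon\mu\psi$ therefore gives, for any monopole,
$$\|Z\psi\|^2+\|T\psi\|^2+2\|\bar\psi_+\psi_-\|^2=\epsilon^2\|\mu\psi\|^2 .$$
So $\nabla_\xi\phi_j$ and $T\phi_j$ tend to zero in $L^2$.

The operator $\rho_0\nabla_\xi+T$ is elliptic. Hence a subsequence of $\phi_j$ converges weakly in $L^2_1$ and strongly in $L^2$. The limit $\phi=(\alpha,\beta)$ satisfies
$$\|\phi\|=1,\qquad\nabla_\xi\phi=0,\qquad T\phi=0,\qquad F=\tfrac t2(|\beta|^2-|\alpha|^2)\,\omega .$$
By elliptic regularity, $(A,\phi)$ is smooth.

*Step 2: one component vanishes.* Let $\nu$ be the real horizontal 1-form with $\nu(e_1+ie_2)=\bar\alpha\beta$. Define $\nu_j$ from $\phi_j$ in the same way. Then $\iota_\xi F_j=-\epsilon_jt_j\nu_j$.

The form $\nu$ is $\xi$-invariant, and $P^*(\bar\alpha\beta)=0$ by (4). So $*_H\nu$ is closed. Hence
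$$\int F_j\wedge*_H\nu=-\epsilon_jt_j\langle\nu_j,\nu\rangle_{L^2}$$
is independent of $j$. It tends to zero, so it is zero for every $j$. Dividing by $\epsilon_jt_j$ and passing to the limit gives $\nu=0$.

The sections $\alpha$ and $\bar\beta$ are holomorphic on the local orbit spaces, and $Y$ is connected. So one of them vanishes identically. After conjugation, we may assume $\beta=0$.

*Step 3: a second Killing field.* The closure of the flow in the isometry group is a torus of dimension at least two. Choose $\xi'$ in its Lie algebra, linearly independent of $\xi$, and let $U$ be the horizontal part of $\xi'$.

A field $h\xi$ is Killing only when $h$ is constant, so $U\not\equiv0$. On the local orbit spaces, $U$ is a Killing field and hence a holomorphic section of $K^{-1}$.

Thus $\zeta=\alpha^2\otimes U$ is a nonzero section of $\det S$ with $P\zeta=0$ and $\nabla_\xi\zeta=0$. On $\xi$-parallel sections of $\det S$ we have $P^*P=\nabla^*\nabla-2F_{12}$. Therefore
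$$0=\|\nabla\zeta\|^2+t\int|\alpha|^2|\zeta|^2 .$$
It follows that $t=0$ and that $U$ vanishes nowhere. The same computation, applied to a solution of (7), shows that irreducible adiabatic solutions do not exist.

*Step 4: contradiction.* The form $\theta=g(U,\cdot)/|U|^2$ is closed, because locally it is the real part of the holomorphic 1-form dual to $U$. Put $h=\eta(\xi')$. From $\mathcal L_{\xi'}\eta=0$ we get $dh=-4\mu\,\iota_U\omega$. Hence
$$d(h\theta)=4\mu\,\theta\wedge\iota_U\omega=d\eta .$$
So $\eta-h\theta$ is closed. Since $t=0$, we have $F=0$, and so every $F_j$ is exact. Thus
$$0=\frac1{t_j}\int F_j\wedge(\eta-h\theta)=\tfrac12\big(\|\beta_j\|^2-\|\alpha_j\|^2\big)+O(\epsilon_j)\ \longrightarrow\ -\tfrac12 .$$
This is a contradiction.

**(b)** Pull a monopole on $Y/\iota$ back to $Y$. As in [BH], the involution exchanges the two components of the spinor, so $\|\psi_+\|=\|\psi_-\|$. For small $\epsilon$ this forces $\psi=0$, by Theorem 2(a) in the periodic case and by part (a) otherwise. ∎
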